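\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathfrak{S}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\data}{\mathscr{F}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\len}{\mathcal{L}}
\newcommand{\id}{\mathrm{e}}
\newcommand{\fin}{\mathrm{fin}}
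\newcommand{\at}{\mathrm{at}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ctr}{ctr}
\DeclareMathOperator{\dist}{dist}

\title[Approximation by invariant subspaces]{Approximation by invariant subspaces of arbitrary unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least squares approximation of data in a Hilbert space by subspaces that are invariant under a unitary representation of a group and have at most $\kappa$ generators. We prove that an optimal subspace exists for every group and every representation. This removes the finiteness and Borel section hypotheses from a theorem of Barbieri, Cabrelli, Hern\'andez and Molter on semidirect products, and answers a question of Aldroubi and Tessera. The optimal spaces can be chosen nested, the error is given by a formula involving a Gramian, and we determine exactly when an optimal space has a Parseval frame of orbits. For finite data we also obtain existence for every monotone lower semicontinuous error functional. For the worst case error over compact sets existence can fail, and we characterize the representations for which it holds.
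\end{abstract}

\maketitle

\section{Introduction}

An invariant space with few generators is a simple model for a class of signals with symmetries, and it is natural to let the signals select the model. Aldroubi, Cabrelli, Hardin and Molter \cite{ACHM} proved that, given finitely many functions in $L^2(\R^d)$, there is a shift-invariant space with at most $\kappa$ generators that is closest to them in the sense of least squares. Versions of this result are known for spaces with extra invariance \cite{CM}, multiplicatively invariant spaces \cite{CMP}, time-frequency invariant spaces \cite{BCHMtf} and smooth generators \cite{BCHMsmooth}. Aldroubi and Tessera \cite[Section 3.3]{AT} asked whether optimal spaces exist for every unitary representation of a locally compact $\sigma$-compact group, and treated the abelian groups.

The closest earlier result for noncommutative groups is due to Barbieri, Cabrelli, Hern\'andez and Molter \cite[Theorem 5.2]{BCHM}. They consider a semidirect product $\Lambda\rtimes G$ acting on $L^2(\RR)$, where $\Lambda$ is a uniform lattice of an LCA group $\RR$ and $G$ acts by automorphisms. They construct an optimal space and a Parseval frame for it, assuming that $G$ is finite and that the translates of a Borel set under $\Lambda^\perp\rtimes G$ tile $\wh\RR$. These hypotheses exclude shears and hyperbolic automorphisms. They also exclude stabilizers on sets of positive measure, so that digital images were studied separately in \cite{BCHMspie}. For finite groups, low rank approximation can be carried out in each isotypic component; see \cite{Hoyos} for a recent treatment. All these results reduce the problem to a family of problems about finite matrices, and this is not possible for a general group.

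In this paper we solve the problem with no hypothesis on the group or on the unitary representation. Let $\pi$ be a unitary representation of a group $\Gamma$ on a complex Hilbert space $\Hil$. For $\Phi\subset\Hil$ put
$$
S_\Gamma(\Phi)=\overline{\mathrm{span}}\{\pi(\gamma)\varphi:\gamma\in\Gamma,\ \varphi\in\Phi\}.
$$
The \emph{length} $\len(V)$ of a closed invariant subspace $V$ is the least number of elements of a set $\Phi$ with $V=S_\Gamma(\Phi)$. A \emph{data set} is a finite or countable family $\data=\{f_i\}\subset\Hil$ with $\sum_i\|f_i\|^2<\infty$, and its error functional is
$$
\E[V;\data]=\sum_i\dist(f_i,V)^2 .
$$
Let $\Hil_b$ be the closure of the set of vectors whose orbits are Bessel families. Our main result is the following.

\begin{TheoA}
For every data set $\data$ there are $\psi_1,\psi_2,\ldots\in S_\Gamma(\data)$, generating mutually orthogonal invariant spaces, such that for every integer $\kappa\ge1$
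$$
\E[S_\Gamma(\psi_1,\dots,\psi_\kappa);\data]=\min\{\E[V;\data]:V\text{ invariant},\ \len(V)\le\kappa\}.
$$
The minimum is given by the spectral distribution of a Gramian of the data. A minimizer with a Parseval frame of $\kappa$ orbits exists if and only if $\data\subset\Hil_b$.
\end{TheoA}

See Theorem \ref{theo:main} for the full statement. In the proof, the dimension of the fibers is replaced by the center-valued dimension of Murray and von Neumann. This controls the length on the finite part of the algebra $\pi(\Gamma)''$. On the remaining part, a single generator captures all the data.

For the groups of \cite{BCHM} the condition $\data\subset\Hil_b$ has a dynamical meaning. Denote by $\xi\mapsto g^*\xi$ the dual action of $G$, fix a strictly positive $w\in L^1(\wh\RR)$, and let
\begin{equation}\label{eq:Delta}
\Delta=\Big\{\xi\in\wh\RR:\sum_{g\in G}w(g^*\xi)<\infty\Big\}.
\end{equation}
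For free actions this is the dissipative part in the Hopf decomposition (see \cite{Kai}).

\begin{TheoB}
Let $\Gamma=\Lambda\rtimes G$ act on $L^2(\RR)$, where $G$ is any countable group acting by automorphisms that preserve $\Lambda$. An optimal space always exists. It can be chosen with a Parseval frame of orbits if and only if all the $\wh{f_i}$ vanish a.e.\ outside $\Delta$. If $G$ acts freely a.e.\ on $\wh\Lambda$, the part of the data with frequencies outside $\Delta$ does not contribute to the minimal error.
\end{TheoB}

This follows from Theorems \ref{theo:Hopf} and \ref{theo:main}. The set $\Delta$ has full measure for all finite $G$ and for the group of shears, while it is null for $G=SL_d(\Z)$, $d\ge2$. For finite $G$ with arbitrary stabilizers, Corollary \ref{cor:finite} expresses the error through eigenvalues of finite matrices.

Finally, we determine how far existence extends beyond least squares. Let $\Hil_c$ be the subspace on which $\pi(\Gamma)''$ is finite and has no minimal projections.

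\begin{TheoC}
For finite data, every lower semicontinuous nondecreasing function of the distances $\dist(f_i,V)$ attains its minimum among the invariant spaces of length at most $\kappa$. If $\Hil$ is separable, the functional $\sup_{f\in\mathscr C}\dist(f,V)$ attains its minimum in this class for every nonempty compact $\mathscr C\subset\Hil$ if and only if $\len(\Hil_c)\le\kappa$.
\end{TheoC}

The proofs are in Theorems \ref{theo:loss} and \ref{theo:width}.

Section \ref{sec:prelim} fixes the notation and recalls the facts on von Neumann algebras that we use. Section \ref{sec:structure} describes invariant spaces and their length, and Section \ref{sec:semi} specializes this description to semidirect products. Theorem A is proved in Section \ref{sec:approx} and Theorem C in Section \ref{sec:other}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Invariant spaces}
No topology on $\Gamma$ is used, subspaces are closed, and $\kappa$ is a positive integer. Let $\NN=\pi(\Gamma)''$. A subspace is invariant if and only if its orthogonal projection commutes with $\pi(\Gamma)$, and then it is invariant under $\NN$. The first part of the next lemma is essentially \cite[Proposition 4]{BCHMsmooth}.

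\begin{lem}\label{lem:project}
\textnormal{1.} Let $P$ be the projection onto an invariant space. If $V$ is invariant, then so is $V'=\overline{PV}$, with $\len(V')\le\len(V)$ and $\dist(Pf,V')\le\dist(f,V)$ for all $f\in\Hil$.

\textnormal{2.} Let $z$ be a central projection of $\NN$. If $V_1\subset z\Hil$ and $V_2\subset(1-z)\Hil$ are invariant and have length at most $\kappa$, then $\len(V_1\oplus V_2)\le\kappa$.
\end{lem}
\begin{proof}
The operator $P$ is a contraction, and it maps generators of $V$ to generators of $V'$. For 2, if $\{\varphi_j\}_{j\le\kappa}$ generates $V_1$ and $\{\varphi_j'\}_{j\le\kappa}$ generates $V_2$, then $\{\varphi_j+\varphi_j'\}_{j\le\kappa}$ generates $V_1\oplus V_2$, because $z\in\NN$.
\end{proof}

\subsection{Traces and dimension}\label{sec:traces}
The facts stated here without proof are standard; see \cite[Chapters 6--8]{KR}, \cite[Chapter V]{Tak} and, for $L^p$ spaces, \cite{FK}.

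The image of a von Neumann algebra under a normal representation is a von Neumann algebra, isomorphic to a central summand. There is a decomposition by central projections of $\NN$,
$$
\Hil=\Hil_\infty\oplus\Hil_\fin,\qquad\Hil_\fin=\Hil_\at\oplus\Hil_c,
$$
such that $\NN$ is properly infinite on $\Hil_\infty$, is a product of finite dimensional matrix algebras on $\Hil_\at$, and is finite without minimal projections on $\Hil_c$. A properly infinite algebra contains a sequence of isometries with orthogonal ranges.

A finite von Neumann algebra $\M$ with center $Z$ has a unique positive linear map $\ctr:\M\to Z$ that is the identity on $Z$ and satisfies $\ctr(ab)=\ctr(ba)$. This \emph{center-valued trace} is faithful, normal and $Z$-linear. Let $\tau$ be a faithful normal finite trace on $\M$. Then $\tau=\tau\circ\ctr$, and we identify $Z$ with a space $L^\infty(X,\nu)$ on which $\tau$ is the integral.

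Let $\A=\M\mathbin{\overline\otimes}B(\ell_2)$, viewed as an algebra of matrices $x=(x_{ij})_{i,j\ge1}$ over $\M$. Its center is $Z$. Let $1_n$ be the projection onto the first $n$ coordinates. For $x\ge0$ define
$$
D(x)=\sum_i\ctr(x_{ii}):X\to[0,\infty],\qquad\Tr(x)=\int_XD(x)\,d\nu .
$$
The map $D$ is additive, faithful, normal and homogeneous over the positive elements of $Z$. It satisfies $D(x^*x)=D(xx^*)$ and $D(1_n)=n$, and it extends linearly to each corner $1_n\A1_n$. For projections we write $p\sim q$ if $p=u^*u$ and $q=uu^*$ for some $u\in\A$, and $p\precsim q$ if $p\sim q'\le q$. The comparison theorem states that for any projections $p,q$ there is a central projection $z$ with $zp\precsim zq$ and $(1-z)q\precsim(1-z)p$.

\begin{lem}\label{lem:compare}
Let $r\in\A$ be a projection with $D(r)$ bounded.

\textnormal{1.} If $q$ is a projection and $D(r)\le D(q)$, then $r\precsim q$.

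\textnormal{2.} If $p_-\le p_+$ are projections and $D(p_-)\le D(r)\le D(p_+)$, there is a projection $p$ with $p_-\le p\le p_+$ and $D(p)=D(r)$.
\end{lem}
\begin{proof}
Choose $z$ with $zr\precsim zq$ and $(1-z)q\sim q'\le(1-z)r$. Then $D(q')=D((1-z)r)<\infty$, so $q'=(1-z)r$ by faithfulness. This proves 1. For 2, use 1 to find $p_-\sim r'\le r$. Since $D(r-r')\le D(p_+-p_-)$, we have $r-r'\sim r''\le p_+-p_-$. Take $p=p_-+r''$.
\end{proof}

Every normal positive functional on $\A$ has the form $x\mapsto\Tr(x\G)$ for a unique positive $\G\in L^1(\A,\Tr)$. Let
$$
\K=1_1L^2(\A,\Tr)
$$
be the Hilbert space of square summable rows with entries in $L^2(\M,\tau)$. The algebra $\M$ acts on $\K$ on the left, and its commutant consists of the right multiplications by elements of $\A$. The \emph{right support} of $\eta\in L^2(\A,\Tr)$ is the least projection $q$ with $\eta q=\eta$. By polar decomposition it is equivalent to the left support.

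\subsection{Examples}\label{sec:examples}
Our principal example is the one in \cite{BCHM}. Let $\RR$ be a second countable LCA group, $\Lambda$ a uniform lattice with annihilator $\Lambda^\perp$, and $G$ a countable group acting on $\RR$ by continuous automorphisms that preserve $\Lambda$. The group $\Gamma=\Lambda\rtimes G$ acts on $L^2(\RR)$ by $\pi(k,g)=T_kR_g$, where $T_kf(x)=f(x-k)$ and $R_gf(x)=f(g^{-1}x)$. Setting $\langle g^*\xi,x\rangle=\langle\xi,gx\rangle$, we have $g^*h^*=(hg)^*$ and
$$
\wh{T_kf}(\xi)=\overline{\langle\xi,k\rangle}\,\wh f(\xi),\qquad\wh{R_gf}(\xi)=\wh f(g^*\xi).
$$
The actions of $G$ on $\RR$, on $\wh\RR$ and on $\wh\Lambda=\wh\RR/\Lambda^\perp$ preserve the Haar measures.

We identify $\wh\Lambda$ with a Borel fundamental domain $\Omega\subset\wh\RR$, and normalize the measures so that $|\Omega|=1$ and the Fourier transform is unitary. The map $\T[f](\omega)=\{\wh f(\omega+\ell)\}_{\ell\in\Lambda^\perp}$ is an isometry from $L^2(\RR)$ onto $L^2(\Omega,\ell_2(\Lambda^\perp))$. For $a\in L^\infty(\wh\Lambda)$, regarded as a periodic function, define $M_a$ by $\wh{M_af}=a\wh f$. Trigonometric polynomials are weak$^*$ dense in $L^\infty(\wh\Lambda)$, so $M_a\in\NN$. Also, $R_gM_a=M_{a\circ g^*}R_g$.

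Other examples are all crystallographic groups, whether or not they split. Every group of unitary operators is allowed, so projective representations, such as time-frequency shifts along an arbitrary lattice, are included by adjoining the scalars of modulus one.

\section{The structure of $\Gamma$-invariant spaces}\label{sec:structure}

This section adapts to our problem the classical dimension theory of modules over a finite algebra. For square integrable representations, closely related descriptions by bracket maps and Helson maps are given in \cite{BHP}.

\begin{defi}
A \emph{model} for an invariant space $\Hil'$ is a von Neumann algebra $\M$ with a faithful normal finite trace $\tau$, together with a normal $*$-homomorphism of $\M$ onto $\NN|_{\Hil'}$. We write $af$ for the action of $a\in\M$ on $f\in\Hil'$.
\end{defi}

\begin{lem}\label{lem:parts}
Let $\data$ be a data set. If $\data\subset\Hil_\infty$, then $\len(S_\Gamma(\data))\le1$. If $\data\subset\Hil_\fin$, then $\NN|_{S_\Gamma(\data)}$, with a suitable trace, is a model for $S_\Gamma(\data)$.
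\end{lem}
\begin{proof}
In the first case choose isometries $v_i\in\NN|_{\Hil_\infty}$ with orthogonal ranges. Then $\psi=\sum_iv_if_i$ belongs to $S_\Gamma(\data)$ and $v_i^*\psi=f_i$. Hence $S_\Gamma(\psi)=S_\Gamma(\data)$.

In the second case $\M=\NN|_{S_\Gamma(\data)}$ is finite, and $\tau(a)=\sum_i\langle\ctr(a)f_i,f_i\rangle$ is a normal trace. It is faithful, since a central element that annihilates $\data$ annihilates $S_\Gamma(\data)$.
\end{proof}

\begin{defi}
Let $\data$ be a data set in a space with model $(\M,\tau)$, completed with zeros if it is finite. Its \emph{Gramian} is the positive element $\G\in L^1(\A,\Tr)$ such that
$$
\Tr(x\G)=\sum_{i,j}\langle x_{ij}f_j,f_i\rangle,\qquad x\in\A .
$$
Equivalently, $\tau(a\G_{ji})=\langle af_j,f_i\rangle$ for all $a\in\M$ and all $i,j$.
\end{defi}

We denote by $s$ the support projection of $\G$ and by $\zeta_i\in\K$ the $i$-th row of $\G^{1/2}$. If $\data$ has $m$ elements, then $s\le1_m$. In the next theorem, projections of $\A$ play the role of range functions.

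\begin{theo}\label{theo:range}
\textnormal{1.} The $\M$-invariant subspaces of $\K$ are the spaces $\K q$, with $q$ a projection of $\A$. The space $\K q$ is generated by $\kappa$ vectors if and only if $D(q)\le\kappa$.

\textnormal{2.} There is an $\M$-linear unitary $U:S_\Gamma(\data)\to\K s$ with $Uf_i=\zeta_i$. Hence the invariant subspaces of $S_\Gamma(\data)$ are the spaces $V_q=U^{-1}(\K q)$ with $q\le s$, and $\len(V_q)\le\kappa$ if and only if $D(q)\le\kappa$.
\end{theo}
\begin{proof}
The first assertion is the description of the commutant of $\M$ on $\K$. The rows of $\eta\in L^2(\A,\Tr)$ belong to $\K q$ exactly when $\eta q=\eta$. Therefore they generate $\K q$, where $q$ is the right support of $\eta$.

If $\K q$ has $\kappa$ generators, use them as the first rows of a matrix $\eta$ whose other rows vanish. The left support of $\eta$ is at most $1_\kappa$, so $D(q)\le\kappa$. Conversely, if $D(q)\le\kappa$, Lemma \ref{lem:compare} gives $u$ with $u^*u=q$ and $uu^*\le1_\kappa$. The first $\kappa$ rows of $u$ generate $\K q$.

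For 2, we have $\langle a\zeta_j,\zeta_i\rangle=\tau(a\G_{ji})=\langle af_j,f_i\rangle$ for $a\in\M$. Thus $\sum a_if_i\mapsto\sum a_i\zeta_i$ extends to an $\M$-linear isometry. Its range is generated by the rows of $\G^{1/2}$, whose right support is $s$.
\end{proof}

A vector $f$ is a \emph{Bessel vector} if $\sum_\gamma|\langle h,\pi(\gamma)f\rangle|^2\le B\|h\|^2$ for some $B$ and all $h\in\Hil$. These vectors form a linear space invariant under $\pi(\Gamma)$ and under $\pi(\Gamma)'$. Its closure $\Hil_b$ is therefore the range of a central projection $z_b$ of $\NN$. Let $\lambda$ be the left regular representation of $\Gamma$, and let $L\Gamma=\lambda(\Gamma)''$, with the trace $\tau(a)=\langle a\delta_\id,\delta_\id\rangle$. The following fact is known (see \cite[Section 3]{BHP}), and we include the short proof.

\begin{prop}\label{prop:Bessel}
The algebra $L\Gamma$, with $\lambda(\gamma)$ acting as $\pi(\gamma)$, is a model for $\Hil_b$. In particular $\Hil_b\subset\Hil_\fin$.
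\end{prop}
\begin{proof}
For $f\in\Hil_b$ consider the operator $h\mapsto\{\langle h,\pi(\gamma)f\rangle\}_\gamma$ from $S_\Gamma(f)$ to $\ell_2(\Gamma)$, with its maximal domain. It is closed and injective, and it intertwines $\pi$ with $\lambda$. Its domain contains the projections onto $S_\Gamma(f)$ of all Bessel vectors, so it is dense. The isometry in its polar decomposition embeds $S_\Gamma(f)$ into the regular representation.

Since $\Hil_b$ is an orthogonal sum of spaces $S_\Gamma(f)$, it embeds into a multiple of $\lambda$. This gives the required normal homomorphism, and shows that $\NN z_b$ is finite.
\end{proof}

\section{Semidirect products and the Hopf decomposition}\label{sec:semi}

Throughout this section $\Gamma=\Lambda\rtimes G$ acts on $\Hil=L^2(\RR)$ as in Section \ref{sec:examples}.

\subsection{The dissipative part}
We identify $\Hil_b$ and $\Hil_\infty$ in terms of the invariant set $\Delta$ of \eqref{eq:Delta}. The first part of the proof uses the Calder\'on sum, familiar from wavelet theory \cite{LWWW}.

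\begin{theo}\label{theo:Hopf}
\textnormal{1.} $\Hil_b=\{f:\wh f=0\text{ a.e.\ outside }\Delta\}$.

\textnormal{2.} Suppose that, for each $g\ne\id$, we have $g^*\omega\ne\omega$ for a.e.\ $\omega\in\wh\Lambda$. Then $\Hil_\fin=\Hil_b$, and so $\Hil_\infty=\{f:\wh f=0\text{ a.e.\ on }\Delta\}$.
\end{theo}
\begin{proof}
Let $f,h\in L^2(\RR)$, with $\wh h$ supported in $\Omega+\ell$ for some $\ell\in\Lambda^\perp$. Parseval's identity on $\wh\Lambda$ and a change of variables give
\begin{equation}\label{eq:Calderon}
\sum_{k,g}|\langle h,T_kR_gf\rangle|^2=\int|\wh h(\xi)|^2\sum_g|\wh f(g^*\xi)|^2\,d\xi=\int|\wh f(\xi)|^2\sum_g|\wh h(g^*\xi)|^2\,d\xi ,
\end{equation}
where the value $\infty$ is allowed. If $f$ is a Bessel vector with bound $B$, it follows that $\sum_g|\wh f(g^*\xi)|^2\le B$ a.e. Then
$$
\int|\wh f(\xi)|^2\sum_gw(g^*\xi)\,d\xi=\int w(\xi)\sum_g|\wh f(g^*\xi)|^2\,d\xi\le B\|w\|_1,
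$$
so $\wh f=0$ a.e.\ outside $\Delta$.

Conversely, let $\Delta_n=\{\xi:\sum_gw(g^*\xi)\le n\}$. Suppose that $|\wh h|^2\le nw$ and that $\wh h$ is supported in $\Delta_n\cap(\Omega+\ell)$. Then $\sum_g|\wh h(g^*\xi)|^2\le n^2$. Since $|\langle h,\pi(\gamma)f\rangle|=|\langle f,\pi(\gamma^{-1})h\rangle|$, identity \eqref{eq:Calderon} shows that $h$ is a Bessel vector. As $n$ and $\ell$ vary, these functions $\wh h$ span a dense subspace of $L^2(\Delta)$. This proves 1.

To prove 2, suppose that $\Hil_\fin\ne\Hil_b$. Then $\NN$ has a nonzero normal positive finite trace $\tau$ with $\tau(z_b)=0$. Like every normal positive functional, it has the form $\tau(x)=\sum_n\langle xh_n,h_n\rangle$, and here $h_n\perp\Hil_b$. There is a nonnegative $v\in L^1(\wh\Lambda)$ with $\tau(M_a)=\int av$. The trace property implies that $v$ is $G$-invariant.

Fix $g\ne\id$. Up to a null set, $\wh\Lambda$ is a countable disjoint union of Borel sets $Y$ with $Y\cap g^*Y=\emptyset$. For each of them and each $a\in L^\infty(\wh\Lambda)$,
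$$
\tau(M_{\chi_Y}M_aR_g)=\tau(M_{\chi_Y}M_aR_gM_{\chi_Y})=0 .
$$
By normality, $\tau(M_aR_g)=0$.

The projection $y=M_{\chi_{\{v\le N\}}}$ is central, and $\tau(y)>0$ for large $N$. Take a finite sum $x=\sum c_{k,g}T_kR_g$ and write it as $\sum_gM_{a_g}R_g$. Then
$$
\|xyh_n\|^2\le\tau(yx^*x)=\tau(yxx^*)=\sum_g\int_{\{v\le N\}}|a_g|^2v\le N\sum_{k,g}|c_{k,g}|^2 .
$$
Thus $yh_n$ is a Bessel vector. It is orthogonal to $\Hil_b$, so $yh_n=0$ for every $n$. This contradicts $\tau(y)>0$.
\end{proof}

\begin{rem}
For $\RR=\R^d$, $\Lambda=\Z^d$ and any subgroup $G$ of $GL_d(\Z)$, the hypothesis of part \textnormal{2} holds, since the fixed points of $g\ne\id$ form a proper closed subgroup of the torus. Take $w$ to be a Gaussian.

For the shears $g_n^*(\xi_1,\xi_2)=(\xi_1,\xi_2+n\xi_1)$, $n\in\Z$, the series in \eqref{eq:Delta} converges when $\xi_1\ne0$. For the powers of a hyperbolic matrix of $SL_2(\Z)$ it converges outside two lines. In both cases $\Hil_b=L^2(\R^2)$.

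For $G=SL_d(\Z)$, $d\ge2$, the series diverges when $\xi_1/\xi_2$ is irrational, because the Euclidean algorithm applied to $(\xi_1,\xi_2)$ produces infinitely many points of the orbit in a bounded set. In this case $L^2(\R^d)$ has length one, by Lemma \ref{lem:parts}, and contains no nonzero Bessel vector.
\end{rem}

\subsection{Finite groups with stabilizers}\label{sec:stab}
Let $G$ be finite, so that $\Delta=\wh\RR$. We construct a model consisting of matrix fields. In this subsection $\lambda$ is the left regular representation of $G$. For $\omega\in\wh\Lambda$ let $G_\omega=\{h\in G:h^*\omega=\omega\}$. For an irreducible representation $\rho$ of $G_\omega$, let $z_\rho$ be the projection of $\ell_2(G)$ onto the $\rho$-isotypic component of $\lambda|_{G_\omega}$. Its rank is
$$
n_\rho=[G:G_\omega]\,(\dim\rho)^2 .
$$
Let $\M$ be the algebra of essentially bounded measurable fields $x:\wh\Lambda\to B(\ell_2(G))$ such that $x(h^*\omega)=\lambda_h^{-1}x(\omega)\lambda_h$ for all $h\in G$ and a.e.\ $\omega$. Put $\tau(x)=|G|^{-1}\int_\Omega\tr x(\omega)\,d\omega$.

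\begin{prop}\label{prop:fields}
The pair $(\M,\tau)$ is a model for $L^2(\RR)$, and
\begin{equation}\label{eq:ctr}
\ctr(x)(\omega)=\sum_{\rho\in\wh{G_\omega}}\frac{\tr(z_\rho x(\omega))}{n_\rho}\,z_\rho .
\end{equation}
The Gramian of $\{f_1,\dots,f_m\}$ is the field of matrices of order $m|G|$ with entries
\begin{equation}\label{eq:gram}
\G(\omega)_{(i,u),(j,v)}=\langle\T[R_uf_i](\omega),\T[R_vf_j](\omega)\rangle_{\ell_2(\Lambda^\perp)} .
\end{equation}
\end{prop}
\begin{proof}
The covariance condition reads $x(h^*\omega)_{u,v}=x(\omega)_{hu,hv}$. Thus the elements of $\M$ are the fields $x(\omega)_{u,ug}=a_g(u^*\omega)$, with arbitrary $a_g\in L^\infty(\wh\Lambda)$. Put $\theta(x)=\sum_gM_{a_g}R_g$. Then
$$
\T[R_u\theta(x)f](\omega)=\sum_vx(\omega)_{u,v}\,\T[R_vf](\omega).
$$
Hence the isometry $f\mapsto|G|^{-1/2}\{\T[R_uf]\}_{u\in G}$ intertwines $\theta(x)$ with pointwise multiplication by $x$, and $\theta$ is a normal $*$-homomorphism. Its range is contained in $\NN$ and contains $\pi(\Gamma)$, so it equals $\NN$. The same isometry gives $\langle\theta(x)f_j,f_i\rangle=\tau(x\G_{ji})$ for the field \eqref{eq:gram}, which is covariant and integrable.

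For a.e.\ $\omega$, the value $x(\omega)$ of an element of $\M$ commutes with $\lambda(G_\omega)$, and the $z_\rho$ span the center of the algebra generated by $\lambda(G_\omega)$. The right side of \eqref{eq:ctr} is covariant, because $G_{h^*\omega}=h^{-1}G_\omega h$. It therefore defines a positive tracial map from $\M$ to its center.

By uniqueness of $\ctr$, it remains to check that this map fixes every central $x$. For a.e.\ $\omega$ the matrix $x(\omega)$ commutes with the right translations of $G$, so it has the form $\sum_hc_h\lambda_h$. It also commutes with the diagonal matrices $\mathrm{diag}(\langle u^*\omega,k\rangle)_{u\in G}$ for all $k\in\Lambda$, which forces $c_h=0$ for $h\notin G_\omega$. Since it commutes with $\lambda(G_\omega)$, it is a linear combination of the $z_\rho$, as required.
\end{proof}

\section{Approximation}\label{sec:approx}

We return to an arbitrary unitary representation. Given a data set $\data$, let $\data^\infty$ and $\data^\fin$ be its projections onto $\Hil_\infty$ and $\Hil_\fin$. Fix a model $(\M,\tau)$ for an invariant space containing $\data^\fin$; one exists by Lemma \ref{lem:parts}. Let $\G$ be the Gramian of $\data^\fin$, and put
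$$
E_t=\chi_{(t,\infty)}(\G),\qquad d_t=D(E_t),\qquad t>0 .
$$
The function $d_t$ is finite a.e., because $\Tr(E_t)\le\Tr(\G)/t$. It plays the role of the number of eigenvalues larger than $t$.

\begin{theo}\label{theo:main}
With this notation, the following hold.

\textnormal{1.} There are $\psi_1,\psi_2,\ldots\in S_\Gamma(\data)$, some possibly zero, such that the spaces $S_\Gamma(\psi_j)$ are mutually orthogonal and, for every $\kappa$, the space $W_\kappa=S_\Gamma(\psi_1,\dots,\psi_\kappa)$ minimizes $\E[V;\data]$ among the invariant spaces of length at most $\kappa$.

\textnormal{2.} The minimal error is
\begin{equation}\label{eq:error}
\E[W_\kappa;\data]=\int_0^\infty\!\!\int_X(d_t-\kappa)_+\,d\nu\,dt .
\end{equation}

\textnormal{3.} If $\data\subset\Hil_b$, the $\psi_j$ can be chosen so that $\{\pi(\gamma)\psi_j:\gamma\in\Gamma,\ j\le\kappa\}$ is a Parseval frame of $W_\kappa$ for every $\kappa$. If $\data\not\subset\Hil_b$, no minimizer is generated by Bessel vectors, and so none has a frame of orbits.
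\end{theo}

When $\M$ is a factor and $\tau(1)=1$, the error equals $\int_\kappa^\infty\mu_u\,du$, where $\mu_u=\inf\{t>0:d_t\le u\}$ are the generalized singular numbers of $\G$. The underlying variational principle is then the classical one of Ky Fan type (see \cite{FK}). In general the spectrum must be cut at a level that varies over the center, and ties at that level must be broken. The next lemma does both.

\begin{lem}\label{lem:cut}
Let $\G\in L^1(\A,\Tr)$ be positive, with support $s$, and define $E_t$ and $d_t$ as above. There is a projection $p\le s$ with $D(p)\le1$ that commutes with every $E_t$ and satisfies $D(pE_t)=\min(d_t,1)$ for all $t>0$.
\end{lem}
\begin{proof}
Let $z_t\in Z$ be the indicator function of $\{d_t\le1\}$. These projections increase with $t$. Define
$$
b_t=z_ts+(1-z_t)E_t,\qquad p_-=\bigvee_{t>0}z_tE_t,\qquad p_+=\bigwedge_{t>0}b_t,\qquad y=\bigvee_{t>0}(1-z_t).
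$$
We have $z_tE_t\le b_{t'}$ for all $t,t'$, because $z_t(1-z_{t'})=0$ if $t\le t'$, and $E_t\le E_{t'}$ otherwise. Hence $p_-\le p_+\le s$.

For $t_1<\dots<t_n$, with the conventions $z_{t_0}=0$ and $z_{t_{n+1}}=1$,
$$
\bigvee_{j=1}^nz_{t_j}E_{t_j}=\sum_{j=1}^n(z_{t_j}-z_{t_{j-1}})E_{t_j},\qquad\bigwedge_{j=1}^nb_{t_j}=z_{t_1}s+\sum_{j=1}^n(z_{t_{j+1}}-z_{t_j})E_{t_j}.
$$
The value of $D$ on the first projection is at most $1$. On the set $\{d_{t_j}>1\}$, its value on the second lies between $1$ and $d_{t_j}<\infty$. By normality, $D(p_-)\le1$ and $D(p_+)\ge1-z_t$ for every $t$. Thus $D(p_+)\ge y$.

Apply Lemma \ref{lem:compare} with $r=y1_1+(1-y)p_-$. We obtain a projection $p$ between $p_-$ and $p_+$ with $D(p)\le1$ and $yD(p)=y$. For every $t$ we have $z_tE_t\le p$ and $(1-z_t)p\le E_t$. Therefore
$$
pE_t=E_tp=z_tE_t+(1-z_t)p,\qquad D(pE_t)=z_td_t+(1-z_t)=\min(d_t,1). \qedhere
$$
\end{proof}

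\subsection*{Proof of Theorem \ref{theo:main}}
We apply Theorem \ref{theo:range} to $\data^\fin$. For a projection $q\le s$,
\begin{equation}\label{eq:layer}
\E[V_q;\data^\fin]=\|\G^{1/2}(1-q)\|_2^2=\int_0^\infty\!\!\int_XD\big((1-q)E_t(1-q)\big)\,d\nu\,dt,
\end{equation}
where the second identity follows from the spectral theorem and $u=\int_0^\infty\chi_{(t,\infty)}(u)\,dt$.

We first prove the lower bound. Let $V$ be invariant with $\len(V)\le\kappa$. Projecting onto $S_\Gamma(\data^\fin)$ as in Lemma \ref{lem:project}, we find $q\le s$ with $D(q)\le\kappa$ and $\E[V_q;\data^\fin]\le\E[V;\data]$. By the trace property,
$$
D\big((1-q)E_t(1-q)\big)=D\big(E_t(1-q)E_t\big)=d_t-D(qE_tq)\ge d_t-\kappa .
$$
The left side is nonnegative. So, by \eqref{eq:layer}, $\E[V;\data]$ is at least the right side of \eqref{eq:error}.

Next we construct mutually orthogonal projections $p_j\le s$ that commute with all the $E_t$ and satisfy
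\begin{equation}\label{eq:induction}
D(p_j)\le1,\qquad D\big(E_t(1-q_j)\big)=(d_t-j)_+,\qquad\text{where }q_j=p_1+\dots+p_j .
\end{equation}
Start with $q_0=0$. Given $q_j$, the operator $\G(1-q_j)$ has support $s(1-q_j)$ and spectral projections $E_t(1-q_j)$. Let $p_{j+1}$ be the projection that Lemma \ref{lem:cut} associates with it. This projection commutes with $E_t(1-q_j)$ and is orthogonal to $E_tq_j$, so it commutes with $E_t$. Moreover,
$$
D\big(E_t(1-q_{j+1})\big)=(d_t-j)_+-\min\big((d_t-j)_+,1\big)=(d_t-j-1)_+ .
$$

By Lemma \ref{lem:compare} there are $u_j\in\A$ with $u_j^*u_j=p_j$ and $u_ju_j^*\le1_1$. Each $u_j$ is an element of $\K$ that generates $\K p_j$. Let $\psi^\infty$ be the generator of $S_\Gamma(\data^\infty)$ given by Lemma \ref{lem:parts}, and set
\begin{equation}\label{eq:generators}
\psi_1=\psi^\infty+U^{-1}u_1,\qquad\psi_j=U^{-1}u_j\quad(j\ge2).
\end{equation}
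As in Lemma \ref{lem:project}, $S_\Gamma(\psi_1)=S_\Gamma(\data^\infty)\oplus V_{p_1}$. The spaces $S_\Gamma(\psi_j)$ are therefore mutually orthogonal, and $W_\kappa=S_\Gamma(\data^\infty)\oplus V_{q_\kappa}$. Thus $\E[W_\kappa;\data]=\E[V_{q_\kappa};\data^\fin]$. By \eqref{eq:layer} and \eqref{eq:induction} this equals the lower bound, which proves 1 and 2.

To prove 3, suppose first that $\data\subset\Hil_b$. Then $\psi^\infty=0$, and we may use the model $L\Gamma$ of Proposition \ref{prop:Bessel}. For $\eta\in\K p_j$, the product $\eta u_j^*$ is an element of $L^2(L\Gamma,\tau)$ with the same norm as $\eta$, and
$$
\langle\eta,\lambda(\gamma)u_j\rangle=\langle\eta u_j^*,\lambda(\gamma)\rangle .
$$
The $\lambda(\gamma)$ form an orthonormal basis of $L^2(L\Gamma,\tau)$. Hence the orbit of $\psi_j$ is a Parseval frame of $V_{p_j}$, and orthogonality gives the assertion for $W_\kappa$.

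Suppose now that $h=(1-z_b)f_i\ne0$ for some $i$. If $V\subset\Hil_b$ has length at most $\kappa$, then so does $V\oplus S_\Gamma(h)$, by Lemma \ref{lem:project}. The error of the latter space is smaller by at least $\|h\|^2$, so $V$ is not a minimizer. \qed

\medskip

For finite $G$ the theorem takes the following form. The matrix \eqref{eq:gram} commutes with the projections $z_\rho$ of Section \ref{sec:stab}, acting diagonally on $\ell_2(G)^m$. Let $\sigma_{\rho,1}(\omega)^2\ge\dots\ge\sigma_{\rho,mn_\rho}(\omega)^2$ be its eigenvalues on the range of $z_\rho$.

\begin{cor}\label{cor:finite}
Let $\Gamma=\Lambda\rtimes G$ with $G$ finite, and let $\data=\{f_1,\dots,f_m\}\subset L^2(\RR)$. For every $\kappa$ there is an optimal space with a Parseval frame of $\kappa$ orbits, and
$$
\min_{\len(V)\le\kappa}\E[V;\data]=\frac1{|G|}\int_\Omega\ \sum_{\rho\in\wh{G_\omega}}\ \sum_{j>\kappa n_\rho}\sigma_{\rho,j}(\omega)^2\,d\omega .
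$$
\end{cor}
\begin{proof}
By Theorem \ref{theo:Hopf}, $\Hil_b=L^2(\RR)$. We compute \eqref{eq:error} in the model of Proposition \ref{prop:fields}. Let $N_\rho(\omega,t)=\#\{j:\sigma_{\rho,j}(\omega)^2>t\}$. By \eqref{eq:ctr}, $d_t(\omega)=\sum_\rho n_\rho^{-1}N_\rho(\omega,t)z_\rho$, and so
$$
\int_X(d_t-\kappa)_+\,d\nu=\frac1{|G|}\int_\Omega\sum_\rho\big(N_\rho(\omega,t)-\kappa n_\rho\big)_+\,d\omega .
$$
Integration in $t$ gives the formula.
\end{proof}

\begin{rem}
Under the hypothesis of \cite{BCHM}, the group $G_\omega$ is trivial a.e. Then $n_\rho=|G|$, and we recover the formula of \cite[Theorem 5.2]{BCHM}, in which the $\kappa|G|$ largest eigenvalues are retained.

That rule fails in the presence of stabilizers. Take $\RR=\R/\Z$, $\Lambda=\{0\}$, $G=\{\pm1\}$, $\kappa=1$, and two orthonormal even functions as data. The eigenvalues are $2,2,0,0$, so the rule predicts zero error. Both nonzero eigenvalues belong to the trivial representation of $G$, and the true error is $1$.
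\end{rem}

\begin{rem}
Unitarity cannot be omitted from Theorem \ref{theo:main}. Let $\Z$ act on $\C^3$ by the powers of $I+N$, where $Ne_2=e_1$ and $Ne_1=Ne_3=0$, and let $\data=\{e_1,e_3\}$. The error of the space generated by $e_3+\epsilon e_2$ tends to zero as $\epsilon\to0$, $\epsilon\ne0$. However, no space $\mathrm{span}\{\psi,N\psi\}$ contains both $e_1$ and $e_3$.
\end{rem}

\section{Other error functionals}\label{sec:other}

For functionals other than $\E$ we use compactness. A weak limit of projections need not be a projection, and the next lemma compensates for this. Its proof follows Lindenstrauss' extreme point proof of Lyapunov's theorem \cite{Lin}. Noncommutative versions of that argument appear in \cite{AA} and, with a constraint on the center-valued trace, in \cite[Lemma 3.1]{dlS}.

\begin{lem}\label{lem:Lyapunov}
Suppose that $\M$ has no minimal projections. Let $\kappa\le m$, $\B=1_m\A1_m$ and $\eta_1,\dots,\eta_n\in\K$. If $x_0\in\B$ satisfies $0\le x_0\le1_m$ and $D(x_0)=\kappa$, there is a projection $r\in\B$ with $D(r)=\kappa$ and $\langle\eta_ir,\eta_i\rangle=\langle\eta_ix_0,\eta_i\rangle$ for all $i$.
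\end{lem}
\begin{proof}
The set of $x\in\B$ with $0\le x\le1_m$, $D(x)=\kappa$ and $\langle\eta_ix,\eta_i\rangle=\langle\eta_ix_0,\eta_i\rangle$ for all $i$ is nonempty, convex and weak$^*$ compact. Let $x$ be an extreme point. We show that it is a projection.

Put $e_\epsilon=\chi_{[\epsilon,1-\epsilon]}(x)$ for $0<\epsilon<1/2$, and suppose that $e_\epsilon\B e_\epsilon$ is not abelian. Then it contains a partial isometry $v\ne0$ with $v^*v\perp vv^*$. Since $\B$ has no minimal projections, the self-adjoint elements $a$ of $v^*v\,\B\,v^*v$ form an infinite dimensional real space. The map $a\mapsto b=a-vav^*$ is injective, and $D(b)=0$. We can therefore choose $b\ne0$ with $\|b\|\le\epsilon$ and $\langle\eta_ib,\eta_i\rangle=0$ for all $i$. Both $x+b$ and $x-b$ belong to our set, a contradiction.

Letting $\epsilon\to0$, we find that $e\B e$ is abelian, where $e=\chi_{(0,1)}(x)$. It thus coincides with its center $Ze$. Write $x=q+xe$, with $q=\chi_{\{1\}}(x)$. Since $D(q)\le D(1_\kappa)\le D(q+e)$, Lemma \ref{lem:compare} gives a projection $e'\le e$ with $D(q+e')=\kappa$, that is, $D(e')=D(xe)$. Now $xe-e'=ce$ for some $c\in Z$, and $D(c^*ce)=c^*D(ce)=0$. Hence $xe=e'$, and $x=q+e'$ is a projection.
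\end{proof}

The next theorem covers the $\ell^p$ errors for $0<p\le\infty$. It also covers approximation by a union of $n$ invariant spaces, the problem that motivated \cite{AT}.

\begin{theo}\label{theo:loss}
Let $f_1,\dots,f_m\in\Hil$ and $n\ge1$. Let $\Theta:[0,\infty)^m\to\R$ be lower semicontinuous and nondecreasing in each variable. Then
$$
\Theta\big(\dist(f_1,V^1\cup\dots\cup V^n),\dots,\dist(f_m,V^1\cup\dots\cup V^n)\big)
$$
attains its minimum over all invariant spaces $V^1,\dots,V^n$ of length at most $\kappa$.
\end{theo}
\begin{proof}
We claim the following: if $\len(V_k)\le\kappa$ and $\dist(f_i,V_k)\to c_i$ for all $i$, there is an invariant $W$ with $\len(W)\le\kappa$ and $\dist(f_i,W)\le c_i$ for all $i$. The theorem follows by taking a minimizing sequence, passing to a subsequence along which all the distances converge, and applying the claim $n$ times.

To prove the claim we may assume $\kappa<m$. By Lemmas \ref{lem:project} and \ref{lem:parts}, we may project everything onto $S_\Gamma(\data^\fin)$ and add $S_\Gamma(\data^\infty)$ to the resulting space at the end. So we assume $\data\subset\Hil_\fin$ and $UV_k=\K q_k$, with $q_k\le s\le1_m$ and $D(q_k)\le\kappa$.

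By Lemma \ref{lem:compare} there are projections $r_k$ with $q_k\le r_k\le1_m$ and $D(r_k)=\kappa$. Let $x\in1_m\A1_m$ be a weak$^*$ cluster point of $(r_k)$. Then $0\le x\le1_m$, $D(x)=\kappa$, and
$$
\|\zeta_i\|^2-\langle\zeta_ix,\zeta_i\rangle\le c_i^2\qquad\text{for all }i .
$$
Split $\M$ into a product of matrix algebras and a summand without minimal projections. Over the first summand $x$ is a projection, since the projections of a finite dimensional algebra form a closed set. Over the second, replace $x$ by the projection given by Lemma \ref{lem:Lyapunov}.

We obtain a projection $r$ with $D(r)=\kappa$ and $\dist(\zeta_i,\K r)\le c_i$ for all $i$. Project $\K r$ into $\K s$, using Lemma \ref{lem:project} for the unitary group of $\M$, and apply $U^{-1}$. This gives $W$.
\end{proof}

For a nonempty bounded set $\mathscr C\subset\Hil$, the invariant analogue of the Kolmogorov width is
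$$
w_\kappa(\mathscr C)=\inf_{\len(V)\le\kappa}\ \sup_{f\in\mathscr C}\dist(f,V).
$$
By Theorem \ref{theo:loss}, the infimum is attained when $\mathscr C$ is finite. For infinite sets the answer depends on the representation.

\begin{theo}\label{theo:width}
Let $\Hil$ be separable. If $\len(\Hil_c)\le\kappa$, then $w_\kappa(\mathscr C)$ is attained for every nonempty bounded set $\mathscr C$. If $\len(\Hil_c)>\kappa$, there is a countable compact set for which it is not attained.
\end{theo}
\begin{proof}
Suppose that $\len(\Hil_c)\le\kappa$. Write $\Hil_\at=\bigoplus_\alpha\Hil_\alpha$, where the summands are central and $\NN|_{\Hil_\alpha}$ is isomorphic to the algebra of matrices of order $k_\alpha$. By Theorem \ref{theo:range}, an invariant $V\subset\Hil_\at$ has length at most $\kappa$ exactly when $\dim(V\cap\Hil_\alpha)\le\kappa k_\alpha^2$ for all $\alpha$.

Let $(V_k)$ be a minimizing sequence. After passing to a subsequence, the projections onto $V_k\cap\Hil_\at$ converge weakly to an operator $A$ that commutes with $\pi(\Gamma)$ and satisfies $0\le A\le1$. Rank does not increase under weak limits, so the closed range $V$ of $A$ has length at most $\kappa$. By Lemmas \ref{lem:project} and \ref{lem:parts}, so does $W=\Hil_\infty\oplus\Hil_c\oplus V$. The projection onto $V$ dominates $A$. Hence $\dist(f,W)\le\liminf_k\dist(f,V_k)$ for every $f$, and $W$ is optimal.

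Suppose now that $\len(\Hil_c)>\kappa$, and use the model $\M=\NN|_{\Hil_c}$. Apply Theorem \ref{theo:range} to a data set that generates $\Hil_c$. By normality of $D$, some finite subset $\data$, with $m$ elements, satisfies $\len(S_\Gamma(\data))>\kappa$. From now on $s\le1_m$ is the support of the Gramian of $\data$. Multiplying $\M$ and $\data$ by the indicator function of $\{D(s)>\kappa\}$, we may assume that $\kappa<D(s)\le m$ everywhere. We identify $S_\Gamma(\data)$ with $\K s$. The element
$$
x_0=\kappa D(s)^{-1}s
$$
satisfies $0\le x_0\le s$ and $D(x_0)=\kappa$, and it is not a projection. The formula $N(\eta)^2=\langle\eta(s-x_0),\eta\rangle$ defines a continuous norm on $\K s$.

Since $\Hil$ is separable, there is a weak$^*$ dense sequence $(a_k)$ in the self-adjoint part of the unit ball of $s\A s$. Put
$$
b_0=s,\qquad b_{\pm k}=\Big(s\pm\frac{a_k}{2k}\Big)^{1/2}\quad(k\ge1).
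$$
These elements are invertible in $s\A s$, and $b_{\pm k}\to s$ in norm. In particular, the $i$-th row of $b_{\pm k}$ vanishes exactly when that of $s$ does. Let $\mathscr C$ be the set of vectors $\eta/N(\eta)$, where $\eta$ is a nonzero row of some $b_k$, $k\in\Z$. It is a finite union of convergent sequences together with their limits, so it is compact.

Let $\mathscr C'\subset\mathscr C$ be a finite $\epsilon$-net. Lemma \ref{lem:Lyapunov} gives a projection $r$ with $D(r)=\kappa$ and
$$
\dist(\eta,\K r)^2=\|\eta\|^2-\langle\eta x_0,\eta\rangle=N(\eta)^2=1,\qquad\eta\in\mathscr C' .
$$
Projecting $\K r$ into $\K s$ shows that $w_\kappa(\mathscr C)\le1+\epsilon$. Thus $w_\kappa(\mathscr C)\le1$.

If the width were attained, Lemma \ref{lem:project} would give a projection $r\le s$ with $D(r)\le\kappa$ and $\dist(\eta,\K r)\le N(\eta)$ for every row $\eta$ of every $b_k$. This inequality says that $\langle\eta(x_0-r),\eta\rangle\le0$. Summing over the rows of $b_{\pm k}$, we get
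$$
\Tr(x_0-r)\pm\frac1{2k}\Tr\big(a_k(x_0-r)\big)\le0 .
$$
Since $\Tr(x_0-r)\ge0$, it follows that $\Tr(a_k(x_0-r))=0$ for every $k$. By density $x_0=r$, which is impossible because $x_0$ is not a projection.
\end{proof}

\begin{rem}
For integer translations on $L^2(\R^d)$, the space $\Hil_c$ is all of $L^2(\R^d)$ and has infinite length. So for every $\kappa$ there is a compact set with no optimal shift-invariant space of length at most $\kappa$.
\end{rem}

\begin{rem}
In the arXiv version of \cite{AT}, existence for abelian groups is deduced from a stronger assertion: a weak limit of projections onto invariant spaces of length at most $\kappa$ is dominated by one such projection. This assertion is not correct. Let $\Z$ act on $L^2([0,1],\C^2)$ by modulations, and let $P_k$ project pointwise onto the first or the second coordinate according to the sign of the $k$-th Rademacher function. The ranges have length one and $P_k\to\frac12I$ weakly, while the whole space has length two. The existence statement of \cite{AT} is nevertheless true, by Theorem \ref{theo:main}, whose proof does not use it.
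\end{rem}

\end{document}
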